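\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\F{{\mathbb F}}
\def\PG{{\rm PG}}
\def\PGL{{\rm PGL}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Tr{{\rm Tr}}
\def\Nm{{\rm Nm}}
\def\tr{{\rm tr}}
\def\St{{\rm St}}
\def\rP{{\rm P}}
\def\rC{{\rm C}}
\def\sgn{{\rm sgn}}
\def\bmu{\boldsymbol\mu}

\begin{document}

\title{On the incidence matrices of the $(q+1)$-arcs of $\PG(3,q)$, $q$ even,\\ and of their analogues in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
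\maketitle

\begin{abstract}
Let $\sigma$ be a non-trivial automorphism of $\F_q$ with fixed field $\F_s$, and let $G\simeq\PGL(2,q)$ act on $\PG(3,q)$ preserving $\cA_\sigma=\{(1,t,t^\sigma,t^{\sigma+1})\mid t\in\F_q\}\cup\{(0,0,0,1)\}$. We show that $G$ has $2q+s+3+\gcd(s+1,q-1)$ orbits on lines, and we compute the point orbit distribution of every line. It follows that the point-line, plane-line and point-plane incidence matrices depend only on $q$ and $s$, and not on $\sigma$. For $s=2$ the sets $\cA_\sigma$ are the $(q+1)$-arcs of $\PG(3,q)$, $q$ even, whose point-line incidence matrix had been studied only for the twisted cubic. We obtain it for every arc. Each entry is given in closed form or by the number of points of an elliptic curve $Y^2+XY+cY=X^3$. We also find which values occur, and how often.
\end{abstract}

\section{Introduction}

A {\em $(q+1)$-arc} of $\PG(3,q)$ consists of $q+1$ points, any four of which span the space. For a non-trivial automorphism $\sigma$ of $\F_q$, put
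\begin{align}
\cA_\sigma=\{P_t=(1,t,t^\sigma,t^{\sigma+1})\mid t\in\F_q\}\cup\{P_\infty=(0,0,0,1)\}. \label{arc}
\end{align}
If $q=2^n$, $n\ge3$, then up to projectivities the $(q+1)$-arcs are the sets $\cA_\sigma$ with $t^\sigma=t^{2^h}$ and $\gcd(n,h)=1$, and the stabilizer of such an arc is isomorphic to $\PGL(2,q)$; see \cite[Chapter 21]{H}. The arc is a twisted cubic when $h\equiv\pm1\pmod n$.

The orbits of the group of the twisted cubic, and the incidence matrices they define, have been investigated in \cite{BDMP,BPS,DMP1,DMP2,GL,KPP}, partly because of their applications to codes; a recent account is in \cite{DMP3}. For $q$ odd, Kaipa and Pradhan \cite{KP1,KP2} completed the point-line incidence matrix, expressing it in characteristic greater than three by means of elliptic curves. For $q$ even, Ceria and Pavese \cite{CP} found the orbits on points, lines and planes and the point-plane incidence matrix for every $h$. They treated the point-line incidence matrix for $h=1$ only, and for $2(q-2)$ of the $2q+7+(-1)^n$ line orbits their entries are given by the number of solutions of a trace equation. To our knowledge this matrix has not been determined for any arc other than the twisted cubic. For general $h$ a direct count leads to curves whose degree grows with $2^h$.

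Here we solve the problem for every $h$, as a special case of a result that holds for every $q$ and every $\sigma$. In Section~\ref{sec:points} the points of $\PG(3,q)$ are viewed as semilinear maps, and their orbits are described by Shintani's norm map and lifting of characters \cite{Sh}. In Section~\ref{sec:lines} we classify the lines (Theorem~\ref{lines}) and compute the point distribution of each of them (Theorem~\ref{main}). The key observation is that, apart from its points on a quadric, a general line is a coset of a torus. The sum of a lifted character over this coset is a spherical function of $\PGL(2,q)$, in which $\sigma$ no longer appears. Hence all three incidence matrices depend only on $q$ and on the fixed field of $\sigma$ (Corollary~\ref{indep}).

Finally we evaluate these sums for the arcs (Theorem~\ref{arcs} and Table~\ref{tab:arcs}). On a line of one of the $2(q-2)$ orbits mentioned above, the distribution is determined by the number of $\F_q$-points of the curve
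\begin{align}
E_c:\ Y^2+XY+cY=X^3,\qquad c\in\F_q\setminus\{0,1\}, \label{Ec}
\end{align}
whatever $h$ is. This is an analogue of the main result of \cite{KP2}. We determine exactly which distributions occur and on how many orbits (Corollary~\ref{spectrum}), and we show that all $[q+1,q-3,5]_q$ codes, $q\ge 8$ even, have the same extended coset leader weight enumerator (Corollary~\ref{codes}).

\section{Preliminaries}

Let $\sigma$ have order $m$ and fixed field $\F_s$, so that $q=s^m$, and write $\cA=\cA_\sigma$. Denote by $\Nm$ and $\Tr$ the norm and the trace from $\F_q$ to $\F_s$, by $\psi$ the canonical additive character of $\F_q$, and by $\bmu_k$ the group of $k$-th roots of unity. Put $G=\PGL(2,q)$ and $G_0=\PGL(2,s)$.

Let $V=\F_q^2$, with standard basis $e_1,e_2$. Maps are composed from right to left, and $\sigma$ also denotes the map $v\mapsto v^\sigma$ of $V$. We identify the point $(X_1,X_2,X_3,X_4)$ with the $\sigma$-semilinear map
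\begin{align*}
M\sigma:\ v\mapsto Mv^\sigma,\qquad M=\begin{pmatrix}-X_3&X_1\\-X_4&X_2\end{pmatrix},
\end{align*}
taken up to scalars. The maps of rank one form the hyperbolic quadric $\cQ:\det M=X_1X_4-X_2X_3=0$. The other points form the coset $G\sigma$ of ${\rm P\Gamma L}(2,q)$. A point of $\cQ$ is determined by its image and its kernel, and it lies in $\cA$ exactly when these coincide: both are $\langle(1,t)\rangle$ for $P_t$, and $\langle e_2\rangle$ for $P_\infty$.

The group $G$ acts on $\PG(3,q)$ by conjugation. This is a faithful action by projectivities, and it preserves $\cA$, $\cQ$ and the polarity $\perp$ defined by the polar form of $\det$. For an arc with $q\ge8$ even, $G$ is therefore the full stabilizer, called $G_h$ in \cite{CP}, and $\perp$ is the symplectic polarity used there. The {\em osculating planes} are the planes $P^\perp$, $P\in\cA$. Thus $P_t^\perp$ has equation $t^{\sigma+1}X_1-t^\sigma X_2-tX_3+X_4=0$, and $\gamma\in G\sigma$ lies on $P^\perp$ if and only if $\gamma$ fixes the point of $\PG(1,q)$ corresponding to $P$.

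We use the matrices
\begin{align*}
t_y=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad u_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad w^+=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad j=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{align*}
Fix an $\F_q$-linear identification of $V$ with $\F_{q^2}$, and let $w^-$ be the map $x\mapsto x^q$. Up to conjugacy ${\rm End}(V)$ has three two-dimensional subalgebras: the algebra $A^+$ of diagonal matrices, $A^0=\langle1,u_1\rangle$, and the algebra $A^-$ of multiplications by elements of $\F_{q^2}$. Let $T^\delta\le G$ be the image of the unit group of $A^\delta$, $\delta\in\{+,0,-\}$. Taking the ratio of the eigenvalues identifies $T^+$ with $\F_q^*$ and $T^-$ with $\bmu_{q+1}$. The corresponding subgroups of $G_0$ are denoted by $T_0^\delta$.

Put $\tau^+=\tau^0=\sigma$, and let $\tau^-$ be an automorphism of $\F_{q^2}$ extending $\sigma$. If $m$ is odd, we take the extension of order $m$, whose fixed field is $\F_{s^2}$. If $m$ is even, both extensions have order $2m$ and we take either. Then $\tau^\delta\in G\sigma$ normalizes $A^\delta$, and $\tau^\pm$ commutes with $w^\pm$. Superscripts are omitted when they are clear.

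The irreducible characters of $\PGL(2,r)$ are listed in Table~\ref{tab:char}; see \cite{PS}. There $\lambda$ is a character of $\F_r^*$ with $\lambda^2=1$, and $\theta$, taken up to inversion, is a character with $\theta^2\ne1$, of $\F_r^*$ for $\rP_\theta$ and of $\bmu_{r+1}$ for $\rC_\theta$. The row $\rP_\theta$ also makes sense for $\theta=\lambda$, and then $\rP_\lambda=\lambda\circ\det+\St_\lambda$.

\begin{table}[ht]\caption{The characters of $\PGL(2,r)$; $\rho$ is the ratio of the eigenvalues}\label{tab:char}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & identity & unipotent & split & non-split\\
\hline
$\lambda\circ\det$ & $1$ & $1$ & $\lambda(\det)$ & $\lambda(\det)$\\
$\St_\lambda$ & $r$ & $0$ & $\lambda(\det)$ & $-\lambda(\det)$\\
$\rP_\theta$ & $r+1$ & $1$ & $\theta(\rho)+\theta(\rho)^{-1}$ & $0$\\
$\rC_\theta$ & $r-1$ & $-1$ & $0$ & $-\theta(\rho)-\theta(\rho)^{-1}$\\
\hline
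\end{tabular}
\end{table}

The following facts are read off the table; ${\rm reg}$ is the regular character.
\begin{itemize}
\item[(a)] For the characters $1$, $\lambda\circ\det$, $\St_1$, $\St_\lambda$, $\rP_\theta$, $\rC_\theta$ (with $\lambda\neq1$), the space fixed by $T^+$ has dimension $1,0,2,1,1,1$, and the space fixed by $T^-$ has dimension $1,0,0,1,1,1$.
\item[(b)] $\rP_\theta|_{T^+}={\rm reg}+\theta+\theta^{-1}$ and $\rC_\theta|_{T^-}={\rm reg}-\theta-\theta^{-1}$.
\item[(c)] Each non-trivial character of $T^0$ occurs once in $\rP_\theta$ and once in $\rC_\theta$. The space fixed by $T^0$ is zero for $\rC_\theta$. For $\rP_\theta$ it is the sum of two lines, on which $T^+$ acts by $\theta$ and $\theta^{-1}$.
\end{itemize}
For a character $\omega$ of $\F_q^*$, the character $\rP_\omega$ of $G$ is afforded by the space $\cF_\omega$ of complex functions $F$ on $V\setminus\{0\}$ with $F(av)=\omega(a)^{-2}F(v)$, where
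\begin{align}
(\pi(g)F)(v)=\omega(\det g)^{-1}F(g^{-1}v). \label{model}
\end{align}

\section{Point orbits}\label{sec:points}

Let $\sigma_0$ be the automorphism $x\mapsto x^s$. We recall the following consequence of Lang's theorem, due to Shintani \cite{Sh}.

\begin{lemma}\label{norm}
If $\gamma\in\GL(2,q)\sigma_0$, then $\gamma^m$ is conjugate in $\GL(2,q)$ to the elements of a unique conjugacy class of $\GL(2,s)$. This defines a bijection from the $\GL(2,q)$-classes in $\GL(2,q)\sigma_0$ to the classes of $\GL(2,s)$. Corresponding classes have centralizers, in $\GL(2,q)$ and $\GL(2,s)$ respectively, of the same order.
\end{lemma}

The lemma remains true with $\sigma$ in place of $\sigma_0$. Indeed, write $\sigma=\sigma_0^k$ with $k$ prime to $m\,|\GL(2,q)|$. Raising to the $k$-th power is a bijection $\GL(2,q)\sigma_0\to\GL(2,q)\sigma$ that commutes with conjugation and with taking $m$-th powers, and it permutes the classes of $\GL(2,s)$ preserving their sizes.

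Multiplying $\gamma$ by a scalar $a$ multiplies $\gamma^m$ by $\Nm(a)$, and $\Nm$ is onto. So each $\gamma\in G\sigma$ determines a conjugacy class $\nu(\gamma)$ of $G_0$, and since $G$ is $2$-transitive on $\PG(1,q)$ we obtain the point orbits.

\begin{prop}\label{points}
The orbits of $G$ on points are:
\begin{itemize}
\item $\cA$, of size $q+1$;
\item $\cO_2=\cQ\setminus\cA$, of size $q^2+q$;
\item $\cO_\cC=\nu^{-1}(\cC)$, of size $|G|\,|\cC|/|G_0|$, for each conjugacy class $\cC$ of $G_0$.
\end{itemize}
The orbits on planes are their images under $\perp$.
\end{prop}

The class of $\gamma^m$ has also been used to count the roots of projective polynomials; see \cite{MS}, and \cite{B} for the original count. We need $\nu$ on some special elements. Put
\begin{align*}
(T',\tau',\kappa(\rho))=\begin{cases}(T^-,\ \tau^-,\ \rho^{(q+1)/(s+1)})&\mbox{if $m$ is odd},\\ (T^+,\ w^+\sigma,\ \rho^{(q-1)/(s+1)})&\mbox{if $m$ is even}.\end{cases}
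\end{align*}
In both cases $\kappa$ is a homomorphism from $T'$ onto $\bmu_{s+1}=T_0^-$.

\begin{lemma}\label{special}
The following hold.
\begin{enumerate}
\item[1)] $\nu(u_x\sigma)$ contains $u_{\Tr(x)}$, and $\nu(t_y\sigma)$ contains $t_{\Nm(y)}$.
\item[2)] $\nu(t\tau')$ contains $\kappa(t)$ for $t\in T'$. The characters of $T'$ fixed by $\tau'$ are the $\varphi\circ\kappa$, with $\varphi$ a character of $T_0^-$.
\item[3)] If $m$ is even and $t$ runs over $T^-$, then $\nu(t\tau^-)$ runs uniformly over the classes of involutions of $G_0$. There is one such class for $s$ even, and there are two for $s$ odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Part {\em 1)} is immediate. For {\em 2)}, if $m$ is odd and $t\in\F_{q^2}^*$, then $(t\tau')^m$ is multiplication by the norm $z$ of $t$ to $\F_{s^2}$. If $m$ is even and $t=t_\rho$, then $(t\tau')^m={\rm diag}(z,z^s)$, where $z$ is the norm of $\rho$ to $\F_{s^2}$. In both cases the eigenvalues are $z,z^s$, and $z^{s-1}=\kappa(t)$. Moreover $\tau'$ acts on the cyclic group $T'$ by $\rho\mapsto\rho^{\tau^-}$, respectively $\rho\mapsto\rho^{-\sigma}$, and in both cases the fixed subgroup is $\bmu_{s+1}$. So the fixed characters form the unique subgroup of order $s+1$ of the dual group.

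For {\em 3)}, write $\tau=\tau^-$. Then $(t\tau)^m$ is the map $x\mapsto t_1x^q$, where $t_1=t^{1+\tau+\dots+\tau^{m-1}}$. It is not scalar and has trace zero, so $\nu(t\tau)$ consists of involutions. Its determinant $-t_1^{q+1}$ is minus the norm of $t$ to $\F_s$, which is uniformly distributed over $\F_s^*$. For $s$ odd, the two classes of involutions are distinguished by whether the determinant is a square.
\end{proof}

\subsection{Lifting of characters}

To each irreducible character $\chi$ of $G_0$ we attach an irreducible character $\hat\chi$ of $G$. For a character $\theta$ of $\F_s^*$ put $\hat\theta=\theta\circ\Nm$, and for a character $\theta$ of $\bmu_{s+1}$ put $\hat\theta=\theta\circ\kappa$. Then $\chi\mapsto\hat\chi$ is given by
\begin{align*}
\lambda\circ\det\mapsto\hat\lambda\circ\det,\qquad \St_\lambda\mapsto\St_{\hat\lambda},\qquad \rP_\theta\mapsto\rP_{\hat\theta},\qquad \rC_\theta\mapsto\begin{cases}\rC_{\hat\theta}&\mbox{if $m$ is odd},\\ \rP_{\hat\theta}&\mbox{if $m$ is even}.\end{cases}
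\end{align*}
Note that $\hat\chi$ depends on $q$ and $s$, but not on $\sigma$. The next result is Shintani's lifting \cite{Sh} for $\PGL(2,q)$; see also \cite{Gy}. We include a proof, because we need the same lift for all $\sigma$ and the normalization of the operator $I$.

\begin{prop}\label{lift}
Let $\pi$ be a unitary representation of $G$ with character $\hat\chi$. There is a unitary operator $I$ with $I\pi(g)I^{-1}=\pi(g^\sigma)$ such that, setting $\pi(g\sigma)=\pi(g)I$,
\begin{align*}
\tr\,\pi(\gamma)=\chi(\nu(\gamma))\qquad\mbox{for all }\gamma\in G\sigma.
\end{align*}
\end{prop}
\begin{proof}
For $\chi=\lambda\circ\det$ take $I=1$ and use $\det(M\sigma)^m=\Nm(\det M)$.

Let $\theta$ be any character of $\F_s^*$. On $\cF_{\hat\theta}$ define $(IF)(v)=F(v^{\sigma^{-1}})$. For $\gamma=M\sigma$ we get
\begin{align}
\tr\,\pi(\gamma)=\sum_{\langle v\rangle:\ \gamma v=av}\hat\theta(a^2/\det M), \label{fix}
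\end{align}
the sum being over the fixed points of $\gamma$ on $\PG(1,q)$. For $\gamma=u_x\sigma$ this is $s+1$ if $\Tr(x)=0$, and $1$ otherwise. For $\gamma=t_y\sigma$ with $\Nm(y)\ne1$ it is $\hat\theta(y)+\hat\theta(y)^{-1}$. If $\nu(\gamma)$ is non-split it is $0$, since a fixed point would give an eigenvalue $\Nm(a)\in\F_s$ of $\gamma^m$. By Lemma~\ref{special}, the sum \eqref{fix} equals $\rP_\theta(\nu(\gamma))$. This settles $\rP_\theta$. For $\theta=\lambda$, passing to the orthogonal complement of the constant functions settles $\St_\lambda$.

Now let $\chi=\rC_\theta$. Since $\hat\theta$ is fixed by $\tau'$, the character $\hat\chi$ is invariant under $\sigma$. So a unitary $I$ with $I\pi(g)I^{-1}=\pi(g^\sigma)$ exists, and it is unique up to a scalar. By Proposition~\ref{points}, $\tr\,\pi(\gamma)=f(\nu(\gamma))$ for a class function $f$ on $G_0$. By Schur's orthogonality relations,
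\begin{align}
\frac1{|G_0|}\sum_{x\in G_0}|f(x)|^2=\frac1{|G|}\sum_{g\in G}|\tr(\pi(g)I)|^2=\frac{\tr(II^*)}{\dim\pi}=1. \label{schur}
\end{align}

For $a\in\F_q$ let $W_a$ be the subspace on which $u_x$ acts as $\psi(ax)$. By (c), $W_a$ is a line for $a\ne0$. We have $IW_a=W_{a^\sigma}$ and $\pi(t_y)W_a=W_{a/y}$. Normalize $I$ to be the identity on $W_1$. Since $I$ commutes with $\pi(t_y)$ for $y\in\F_s^*$,
\begin{align}
I\mbox{ is the identity on }W_a\mbox{ for all }a\in\F_s^*. \label{whit}
\end{align}
If $m$ is odd, then $W_0=0$. If $m$ is even, then $\hat\theta\circ\sigma=\hat\theta^{-1}\ne\hat\theta$, so $I$ interchanges the two eigenlines of $T^+$ in $W_0$. In either case $W_0$ contributes nothing to the traces of $\pi(u_x\sigma)$ and $\pi(t_y\sigma)$. Hence $\tr\,\pi(u_x\sigma)=\sum_{a\in\F_s^*}\psi(ax)$, which is $s-1$ if $\Tr(x)=0$ and $-1$ otherwise. Also $\tr\,\pi(t_y\sigma)=0$ if $\Nm(y)\ne1$, because then $a^\sigma/y\neq a$ for all $a\ne0$. So $f=\chi$ on the identity, the unipotent and the split elements.

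Each non-split element lies in exactly one conjugate of $T_0^-$. As $\chi$ also has norm one, \eqref{schur} and (b) give
\begin{align}
\sum_{x\in T_0^-}|f(x)|^2=\sum_{x\in T_0^-}|\chi(x)|^2=(s+1)(s-1). \label{pars}
\end{align}
The operator $\pi(\tau')$ permutes the eigenspaces of $T'$. By Lemma~\ref{special} {\em 2)},
\begin{align*}
f(\kappa(t))=\tr\,\pi(t\tau')=\sum_\varphi b_\varphi\,\varphi(\kappa(t)),\qquad t\in T',
\end{align*}
where $\varphi$ runs over the characters of $T_0^-$ and $b_\varphi$ is the trace of $\pi(\tau')$ on the eigenspace of $\varphi\circ\kappa$. For the $s-1$ characters $\varphi\ne\theta^{\pm1}$ this eigenspace is a line, by (b), so $|b_\varphi|=1$. By \eqref{pars}, $\sum|b_\varphi|^2=s-1$, and therefore $b_\theta=b_{\theta^{-1}}=0$. Finally $\sum b_\varphi=f(1)=s-1$, so all the other $b_\varphi$ equal $1$. Thus $f={\rm reg}-\theta-\theta^{-1}=\chi$ on $T_0^-$.
\end{proof}

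\section{Line orbits}\label{sec:lines}

Let $\ell$ be a line not contained in $\cQ$, regarded as a two-dimensional space of semilinear maps, and let $\gamma\in\ell$ be invertible. Then $A=\ell\gamma^{-1}$ is a two-dimensional subspace of ${\rm End}(V)$ containing $1$. Hence it is a subalgebra, and it does not depend on $\gamma$. Conjugating $\ell$ conjugates $A$. So $\ell$ is equivalent under $G$ to one of the lines
\begin{align*}
\ell^\delta(g)=A^\delta g\tau^\delta,\qquad g\in G,\ \delta\in\{+,0,-\},
\end{align*}
and $\ell^\delta(g)\setminus\cQ=T^\delta g\tau^\delta$. The line is secant, tangent or external to $\cQ$ according as $\delta$ is $+$, $0$ or $-$.

Let $e_{ik}$ be the matrix units and $g=(g_{ik})$. The points of $\cQ$ on $\ell^+(g)$ are $e_{ii}g\sigma$, $i=1,2$, and the one on $\ell^0(g)$ is $e_{12}g\sigma$. Comparing image and kernel gives
\begin{align}
e_{ii}g\sigma\in\cA\iff g_{ii}=0,\qquad\quad e_{12}g\sigma\in\cA\iff g_{21}=0. \label{onA}
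\end{align}
A line contained in $\cQ$ consists of the maps with a given image, or of those with a given kernel. It has one point in $\cA$ and $q$ points in $\cO_2$.

For $\delta=\pm$, every matrix is uniquely of the form $g=\alpha+\beta w$ with $\alpha,\beta\in A^\delta$. Here $\tr(\beta w)=0$ and $\det g=\det\alpha+\det(\beta w)$. We put
\begin{align*}
c(g)=\det\alpha/\det g .
\end{align*}

\begin{theorem}\label{lines}
Let $d=\gcd(s+1,q-1)$. The group $G$ has $2q+s+3+d$ orbits on lines:
\begin{itemize}
\item the $2$ reguli of $\cQ$, of size $q+1$;
\item $s-1$ orbits of size $(q^2-1)/(s-1)$, represented by $\ell^0(t_y)$, one for each value of $\Nm(y)$;
\item $d$ orbits of size $(q^3-q)/d$, represented by $\ell^0(t_yj)$, one for each class of $y$ modulo $d$-th powers;
\item $2$ orbits of size $q(q+1)/2$, represented by $\ell^+(1)$ and $\ell^+(w)$;
\item $2$ orbits of size $q(q-1)/2$, represented by $\ell^-(1)$ and $\ell^-(w)$;
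\item $2$ orbits of size $q^3-q$, represented by $\ell^+(u_1)$ and $\ell^+(wu_1)$;
\item $2(q-2)$ orbits of size $(q^3-q)/2$, represented by $\ell^\pm(g)$, one for each sign and each value of $c(g)\in\F_q\setminus\{0,1\}$.
\end{itemize}
\end{theorem}
\begin{proof}
Each regulus is clearly an orbit. The normalizer of $A^\delta$ in $G$ is $T^\pm\langle w\rangle$ for $\delta=\pm$, and $T^0T^+$ for $\delta=0$. Its index is $q(q\pm1)/2$, respectively $q+1$. An element $b$ of the normalizer maps $\ell^\delta(g)$ to $\ell^\delta(bg\,\tau b^{-1}\tau^{-1})$. So we have to find the double cosets $T^\delta gT^\delta$, and how they are permuted by $g\mapsto wgw$ if $\delta=\pm$, or by $T^+$ if $\delta=0$. The size of an orbit is the index above times the number of cosets $T^\delta g$ involved. Note that $c(wgw)=c(g)$.

Let $\delta=+$, so that $c(g)=g_{11}g_{22}/\det g$. If no entry of $g$ is zero, scaling rows and columns shows that the double coset is determined by $c(g)$, which is an arbitrary element of $\F_q\setminus\{0,1\}$. Such a double coset consists of $q-1$ cosets. The matrices with exactly one zero entry form four double cosets, of $q-1$ cosets each, which $w$ interchanges in pairs. There remain $T^+$ and $T^+w$.

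Let $\delta=-$, and let $g$ be the map $x\mapsto\alpha x+\beta x^q$. Multiplying by $T^-$ on both sides replaces $(\alpha,\beta)$ by $(tt'\alpha,\,tt'^q\beta)$, and $(tt',tt'^q)$ runs over all pairs of non-zero elements with the same norm to $\F_q$. If $\alpha\beta\ne0$, the double coset is thus determined by $(\beta/\alpha)^{q+1}=1-1/c(g)$, an arbitrary element of $\F_q\setminus\{0,1\}$, and it consists of $q+1$ cosets. There remain $T^-$ and $T^-w$.

Let $\delta=0$. By the Bruhat decomposition, the double cosets are those of $t_y$ and of $t_yj$, $y\in\F_q^*$, consisting of $1$ and $q$ cosets respectively. The element $t_z$ replaces $y$ by $yz^{1-\sigma}$ in the first case, and by $yz^{1+\sigma}$ in the second. The elements $z^{1-\sigma}$ are those of norm one. If $z^{1+\sigma}=1$, then $z\in\F_q\cap\F_{s^2}$, where $\sigma$ acts as $z\mapsto z^s$. So $z\mapsto z^{1+\sigma}$ has kernel $\F_q\cap\bmu_{s+1}$, of order $d$, and its image is the group of $d$-th powers.
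\end{proof}

For $s=2$, these numbers and sizes of orbits were obtained in \cite{CP} through the Klein correspondence.

\subsection{Point line distribution}

For a line $\ell\not\subset\cQ$ and an irreducible character $\chi$ of $G_0$, put
\begin{align*}
S_\chi(\ell)=\sum_{\gamma\in\ell\setminus\cQ}\chi(\nu(\gamma)).
\end{align*}
By the orthogonality of characters,
\begin{align}
|\ell\cap\cO_\cC|=\frac{|\cC|}{|G_0|}\sum_\chi\overline{\chi(\cC)}\,S_\chi(\ell). \label{invert}
\end{align}
In view of \eqref{onA} and \eqref{invert}, the next theorem gives the point distribution of every such line.

\begin{theorem}\label{main}
Let $\chi$ be an irreducible character of $G_0$.
\begin{enumerate}
\item If $\ell=\ell^\delta(g)$, $\delta=\pm$, then
\begin{align*}
S_\chi(\ell)=\varepsilon\sum_{t\in T^\delta}\hat\chi(tg).
\end{align*}
Here $\varepsilon=1$, unless $\delta=-$ and $m$ is even. In that case $\varepsilon$ is the mean of the values of $\chi$ on the one or two classes of involutions.
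\item If $\ell=\ell^0(t_y)$, then $S_\chi(\ell)=q\,\chi(t_{\Nm(y)})$ for $\Nm(y)\ne1$, and $S_\chi(\ell)=\frac qs\big(\chi(1)+(s-1)\chi(u_1)\big)$ for $\Nm(y)=1$.
\item If $\ell=\ell^0(t_yj)$, then
\begin{align*}
S_\chi(\ell)=\begin{cases}
q\hat\lambda(y)&\mbox{if }\chi=\lambda\circ\det,\\
-\hat\lambda(y)&\mbox{if }\chi=\St_\lambda,\\
-(-s)^{m/2}\big(\hat\theta(y)+\hat\theta(y)^{-1}\big)&\mbox{if $\chi=\rC_\theta$ and $m$ is even},\\
0&\mbox{otherwise}.
\end{cases}
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\pi$ and $I$ be as in Proposition~\ref{lift}. For $\ell=\ell^\delta(g)$ write $T=T^\delta$ and $\tau=\tau^\delta$. Let $p=|T|^{-1}\sum_{t\in T}\pi(t)$ be the projection onto the space $W$ fixed by $T$. Since $\tau$ normalizes $T$, the operator $\pi(\tau)$ commutes with $p$. By Proposition~\ref{lift},
\begin{align}
S_\chi(\ell)=|T|\,\tr\big(p\,\pi(g)\pi(\tau)\big)=|T|\,\tr\big(\pi(g)\pi(\tau)\,p\big). \label{proj}
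\end{align}

Assume that $\delta=\pm$. It is enough to prove that $\pi(\tau)$ acts on $W$ as the scalar $\varepsilon$, for then \eqref{proj} equals $\varepsilon\sum_t\hat\chi(gt)=\varepsilon\sum_t\hat\chi(tg)$. Taking $g=1$ in \eqref{proj}, we see that the trace of $\pi(\tau)$ on $W$ is the mean of $\chi(\nu(t\tau))$ over $t\in T$. If $\delta=+$ or $m$ is odd, then by Lemma~\ref{special} {\em 1), 2)} this is the mean of $\chi$ over $T_0^\delta$. By (a) and the definition of $\hat\chi$, that mean equals $\dim W$. A unitary operator on $W$ with trace $\dim W$ is the identity. If $\delta=-$ and $m$ is even, the trace is $\varepsilon$ by Lemma~\ref{special} {\em 3)}, and $\dim W\le1$ by (a). This proves the first part.

The map $(u_xt_y\sigma)^m$ is triangular with diagonal entries $\Nm(y)$ and $1$. This gives the second part when $\Nm(y)\ne1$. If $\Nm(y)=1$, we may assume $y=1$ by Theorem~\ref{lines}, and Lemma~\ref{special} {\em 1)} applies.

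Let $\ell=\ell^0(t_yj)$. The case $\chi=\lambda\circ\det$ is clear, as $\det(u_xt_yj)=y$. The map $u_xt_yj\sigma$ never fixes $\langle e_1\rangle$, and it sends $(z,1)$ to $(xz^\sigma-y,z^\sigma)$. So $\langle e_2\rangle$ is never fixed, and each $\langle(z,1)\rangle$ with $z\ne0$ is fixed for exactly one $x$, with $a=z^\sigma$. By \eqref{fix}, the sum of $\rP_\theta\circ\nu$ over $\ell\setminus\cQ$ is $\sum_{z\ne0}\hat\theta(z^2/y)$. This is $0$ if $\theta^2\ne1$, and $(q-1)\hat\lambda(y)$ if $\theta=\lambda$. The values for $\rP_\theta$ and $\St_\lambda$ follow. If $\chi=\rC_\theta$ and $m$ is odd, then $W=0$ and \eqref{proj} vanishes.

Finally let $\chi=\rC_\theta$ with $m$ even, and realize $\pi$ on $\cF_\omega$, where $\omega=\hat\theta$. Define $F_1,F_2,F_3\in\cF_\omega$ by
\begin{align*}
F_1(e_1)=1,\ F_1(z,1)=0;\qquad F_2(e_1)=0,\ F_2(z,1)=1;\qquad F_3(e_1)=0,\ F_3(z,1)=\psi(z).
\end{align*}
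Then $F_1,F_2$ span $W$, the element $t_y$ multiplies them by $\omega(y)$ and $\omega(y)^{-1}$, and $F_3$ spans $W_{-1}$. The projection $p$ keeps $F(e_1)$ and replaces the values $F(z,1)$ by their mean. So \eqref{model} gives
\begin{align*}
p\,\pi(j)F=F(e_2)\,F_1+\frac1q\Big(F(e_1)+\sum_{z\ne0}\omega^2(z)F(z,1)\Big)F_2 .
\end{align*}
Hence $p\,\pi(j)$ sends $F_1$, $F_2$, $F_3$ to $F_2/q$, $F_1$, $F_1+(\Gamma/q)F_2$, where $\Gamma=\sum_{z\ne0}\omega^2(z)\psi(z)$. The operator $I$ commutes with $p\,\pi(j)$ and fixes $F_3$ by \eqref{whit}, so it fixes $F_1+(\Gamma/q)F_2$. As it interchanges $\langle F_1\rangle$ and $\langle F_2\rangle$, we get $IF_1=(\Gamma/q)F_2$ and $IF_2=(q/\Gamma)F_1$. Now \eqref{proj} yields
\begin{align*}
S_\chi(\ell)=\Gamma\,\omega(y)+(q/\Gamma)\,\omega(y)^{-1}.
\end{align*}
The character $\omega^2$ is the composite of the norm to $\F_{s^2}$ with $\varphi(z)=\theta^2(z^{s-1})$, a non-trivial character that is trivial on $\F_s^*$. Summing over the cosets of $\F_s^*$, the Gauss sum of $\varphi$ is $s\varphi(z_0)$, where $z_0^s=-z_0\neq0$. Here $\varphi(z_0)=\theta^2(-1)=1$. By the Davenport--Hasse theorem \cite[Theorem 5.14]{LN}, passing to an extension of degree $k$ turns a Gauss sum $\Gamma_0$ into $-(-\Gamma_0)^k$. Therefore $\Gamma=-(-s)^{m/2}=q/\Gamma$.
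\end{proof}

The sums in the first part are, up to a factor, the usual spherical functions of $\PGL(2,q)$ with respect to a torus; see \cite{T} for the non-split case.

\begin{cor}\label{indep}
Label the orbits as in Proposition~\ref{points} and Theorem~\ref{lines}. Then the point-line, plane-line and point-plane incidence matrices with respect to the $G$-orbits depend only on $q$ and $s$.
\end{cor}
\begin{proof}
Neither the sizes of the orbits nor the values in \eqref{onA} and Theorem~\ref{main} involve $\sigma$. So the number of points of an orbit $\cO$ on a line of a given orbit does not depend on $\sigma$. By double counting, neither does the number of such lines through a point of $\cO$.

The number of planes of $\cO^\perp$ through $\ell$ is $|\ell^\perp\cap\cO|$. The lines of $\cQ$ are self-polar. From $(A^\pm)^\perp=A^\pm w$ and $(A^0)^\perp=A^0t_{-1}$ we get $\ell^\pm(g)^\perp=\ell^\pm(wg)$ and $\ell^0(g)^\perp=\ell^0(t_{-1}g)$. This settles the plane-line matrix. Finally, for a plane $\Pi$ we have $(q+1)|\Pi\cap\cO|=\sum_{\ell\subset\Pi}|\ell\cap\cO|$, and the right side is determined by the first two matrices.
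\end{proof}

\subsection{The case of the $(q+1)$-arcs}

From now on $q=2^n$, $n\ge3$, and $t^\sigma=t^{2^h}$ with $\gcd(n,h)=1$. Put $\xi=(-1)^n$. Then $s=2$, $m=n$, $d=2+\xi$, $G=\SL(2,q)$, and $G_0$ is the symmetric group of degree three. By \eqref{fix} with $\theta=1$, the points whose class consists of elements of order $1$, $2$, $3$ lie on $3$, $1$, $0$ osculating planes. As in \cite{CP}, these orbits are denoted by $\cO_3$, $\cO_1$, $\cO_0$. The sign character $\sgn$ of $G_0$ is $\rC_\theta$, with $\theta$ of order three.

\begin{lemma}\label{cubic}
If $g\in\SL(2,q)$ and $g\ne1$, then $\widehat{\sgn}(g)=\xi\big(|\{y\in\F_q\mid y^3+y=\tr\,g\}|-1\big)$.
\end{lemma}
\begin{proof}
If $\tr\,g=0$, both sides equal $\xi$. Otherwise let $x^{\pm1}$ be the eigenvalues of $g$. The elements of $\F_q$ are the $y=z+z^{-1}$ with $z\in\bmu_{q-1}\cup\bmu_{q+1}$, and $y^3+y=z^3+z^{-3}$. So the solutions $y$ correspond bijectively to the cube roots $z$ of $x$ in that group $\bmu_{q\pm1}$ which contains $x$. If $x\in\bmu_{q+\xi}$, there is one root and $\widehat{\sgn}(g)=0$. If $x\in\bmu_{q-\xi}$, there are three roots or none, and $\widehat{\sgn}(g)=\xi(\hat\theta(x^2)+\hat\theta(x^{-2}))$ is $2\xi$ or $-\xi$ accordingly.
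\end{proof}

Let $K(b)=\sum_{z\ne0}\psi(z+b/z)$ be the Kloosterman sum, so that $K(b^2)=K(b)$. For $c\in\F_q\setminus\{0,1\}$, let $E_c$ be the curve \eqref{Ec} and put $a_c=|E_c(\F_q)|-q-1$.

\begin{lemma}\label{kloo}
$\displaystyle a_c=\psi(c)K(c^4+c^3)=1+\sum_{y\ne0,1}\psi\Big(\frac c{(y^3+y)^2}\Big)$.
\end{lemma}
\begin{proof}
The curve $E_c$ has one point at infinity, one point with $X=c$, and $1+\psi((z+c)^3/z^2)$ points with $X=z+c$, $z\ne0$. Since $\psi(b^2)=\psi(b)$,
\begin{align*}
a_c=\sum_{z\ne0}\psi\Big(c+z+\frac{c^2}z+\frac{c^3}{z^2}\Big)=\psi(c)K(c^2+c\sqrt c)=\psi(c)K(c^4+c^3).
\end{align*}
In the sum over $y$, take $y^2$ as a new variable $y'$ and put $z=1+1/y'$. Then $1/(y'^3+y')=1+z+z^{-1}+z^{-2}$, and $z$ runs over $\F_q\setminus\{0,1\}$. The additional term $1$ corresponds to $z=1$. So the right side is $\psi(c)\sum_{z\ne0}\psi(cz+(c+\sqrt c)/z)=\psi(c)K(c^2+c\sqrt c)$.
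\end{proof}

\begin{theorem}\label{arcs}
For every $h$ prime to $n$, the point distribution of the lines of $\PG(3,q)$ is given by Table~\ref{tab:arcs}. In its last three rows, $N$ has the following value.
\begin{enumerate}
\item For $\ell^0(t_yj)$: $N=q+1$ if $n$ is odd. If $n$ is even, $N=q+1-2(-2)^{n/2}$ when $y$ is a cube, and $N=q+1+(-2)^{n/2}$ when it is not.
\item For $\ell^+(g)$ with $c(g)=c\ne0,1$: $N=q+1+\xi a_c$.
\item For $\ell^-(g)$ with $c(g)=c\ne0,1$: $N=q+1+a_c=|E_c(\F_q)|$.
\end{enumerate}
\end{theorem}
\begin{proof}
The lines of $\cQ$, and the columns $\cA$ and $\cO_2$, were dealt with at the beginning of this section. For $\ell=\ell^\delta(g)$ put $n_i=|\ell\cap\cO_i|$ and $S=S_{\sgn}(\ell)$. Let $R$ be the number of pairs $(t,x)\in T^\delta\times\PG(1,q)$ such that $tg\tau$ fixes $x$. Then
\begin{align}
n_0+n_1+n_3=|T^\delta|,\qquad n_0-n_1+n_3=S,\qquad n_1+3n_3=R, \label{system}
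\end{align}
and these equations determine $n_0,n_1,n_3$. The number $R$ is found at once, because $T^-$ is regular on $\PG(1,q)$, while $T^0$ and $T^+$ are regular on the points other than $\langle e_1\rangle$, respectively other than $\langle e_1\rangle$ and $\langle e_2\rangle$. In Theorem~\ref{main} we have $\varepsilon=1$ for $\delta=+$ and $\varepsilon=-\xi$ for $\delta=-$.

The rows $\ell^0(1)$ and $\ell^+(1)$ follow from Lemma~\ref{special} {\em 1)}. Every invertible map in $\ell^+(u_1)$ fixes $\langle e_1\rangle$, so there $n_0=0$, and $R=2q-3$. The elements of $T^\pm w$ are involutions, so Lemma~\ref{cubic} gives $(S,R)=(\xi(q-1),q-1)$ for $\ell^+(w)$ and $(S,R)=(-q-1,q+1)$ for $\ell^-(w)$. For $\ell^-(1)$, fact (a) gives $(S,R)=(-\xi(q+1),q+1)$. The traces of the elements of $T^+wu_1$ run once over $\F_q^*$. So for $\ell^+(wu_1)$ we get $S=\xi((q-2)-(q-1))=-\xi$ and $R=q-2$. Solving \eqref{system} gives the corresponding rows.

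In the last three rows, $|T^\delta|=q+1-n_2$ and $R=q+1-2n_2$. With $N=q+1+S$, the solution of \eqref{system} is
\begin{align*}
n_0=\frac N3,\qquad n_1=q+1-\frac{N+n_2}2,\qquad n_3=\frac{N-3n_2}6.
\end{align*}
For $\ell^0(t_yj)$, the value of $S$ is given by the third part of Theorem~\ref{main}.

Now let $\delta=\pm$, regarded as $\pm1$, and let $g=\alpha+\beta w$ have determinant one, with $\det\alpha=c\ne0,1$. Represent the elements $t\in T^\delta$ by matrices of determinant one. Then $tg\ne1$ and $\tr(tg)=\tr(t\alpha)$, and $t\alpha$ runs over the elements of $A^\delta$ of determinant $c$. Exactly one of these has trace zero. For $u\ne0$, the polynomial $X^2+uX+c$ splits over $\F_q$ if and only if $\psi(c/u^2)=1$, so exactly $1+\delta\psi(c/u^2)$ of them have trace $u$. By Lemmas~\ref{cubic} and~\ref{kloo},
\begin{align*}
\sum_{t\in T^\delta}\widehat{\sgn}(tg)=\xi\Big(q+\delta\sum_{y\ne0,1}\psi\Big(\frac c{(y^3+y)^2}\Big)-(q-\delta)\Big)=\xi\delta a_c.
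\end{align*}
By Theorem~\ref{main}, $S=\xi a_c$ for $\delta=+$, and $S=a_c$ for $\delta=-$.
\end{proof}

\begin{table}[ht]\caption{The number of points of each orbit on a line, for any $(q+1)$-arc with $q=2^n$; $\xi=(-1)^n$}\label{tab:arcs}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
line & orbits & size & $\cA$ & $\cO_0$ & $\cO_1$ & $\cO_2$ & $\cO_3$\\
\hline
in $\cQ$ & $2$ & $q+1$ & $1$ & $0$ & $0$ & $q$ & $0$\\
$\ell^0(1)$ & $1$ & $q^2-1$ & $1$ & $0$ & $\frac q2$ & $0$ & $\frac q2$\\
$\ell^+(1)$ & $1$ & $\frac{q^2+q}2$ & $0$ & $0$ & $0$ & $2$ & $q-1$\\
$\ell^+(w)$ & $1$ & $\frac{q^2+q}2$ & $2$ & $\frac{(1+\xi)(q-1)}3$ & $\frac{(1-\xi)(q-1)}2$ & $0$ & $\frac{(1+\xi)(q-1)}6$\\
$\ell^-(1)$ & $1$ & $\frac{q^2-q}2$ & $0$ & $\frac{(1-\xi)(q+1)}3$ & $\frac{(1+\xi)(q+1)}2$ & $0$ & $\frac{(1-\xi)(q+1)}6$\\
$\ell^-(w)$ & $1$ & $\frac{q^2-q}2$ & $0$ & $0$ & $q+1$ & $0$ & $0$\\
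$\ell^+(u_1)$ & $1$ & $q^3-q$ & $0$ & $0$ & $\frac q2$ & $2$ & $\frac{q-2}2$\\
$\ell^+(wu_1)$ & $1$ & $q^3-q$ & $1$ & $\frac{q-\xi}3$ & $\frac{q-1+\xi}2$ & $1$ & $\frac{q-3-\xi}6$\\
\hline
$\ell^0(t_yj)$ & $2+\xi$ & $\frac{q^3-q}{2+\xi}$ & $0$ & $\frac N3$ & $q-\frac{N-1}2$ & $1$ & $\frac{N-3}6$\\
$\ell^+(g)$ & $q-2$ & $\frac{q^3-q}2$ & $0$ & $\frac N3$ & $q-\frac N2$ & $2$ & $\frac N6-1$\\
$\ell^-(g)$ & $q-2$ & $\frac{q^3-q}2$ & $0$ & $\frac N3$ & $q+1-\frac N2$ & $0$ & $\frac N6$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
For $h=1$, all rows but the last two agree with the explicit values in \cite{CP}. The quantity ${\boldsymbol u}_1$ left there for the secant lines, with parameter $z=1/c$, equals $(|E_c(\F_q)|-6)/2$ by Lemma~\ref{kloo}. The relation between Kloosterman sums, elliptic curves and class numbers is classical \cite{LW}, and the argument $c^4+c^3$ is familiar from the study of the divisibility of these sums by three \cite{GaL}.
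\end{remark}

Let $H(\Delta)$ be the Kronecker class number. We use the following result of Deuring and Schoof \cite[Theorems 4.6 and 4.9]{Sc}. Let $N$ be even and $\Delta=(q+1-N)^2-4q<0$. Then there are $H(\Delta)>0$ isomorphism classes of elliptic curves over $\F_q$ with $N$ points. The number of those having nine rational $3$-torsion points is $H(\Delta/9)$ if $q\equiv1\pmod3$ and $9\mid N$, and is zero otherwise.

\begin{cor}\label{spectrum}
In each of the last two rows of Table~\ref{tab:arcs}, the values taken by $N$ are exactly the multiples of $6$ with $|N-q-1|<2\sqrt q$. The number of orbits of the row with a given such value is $H(\Delta)+3H(\Delta/9)$ if $n$ is even and $9\mid N$, and $H(\Delta)$ otherwise.
\end{cor}
\begin{proof}
The curve $E_c$ is ordinary and $(0,0)$ has order three on it. Hence $|E_c(\F_q)|$ is a multiple of $6$, and by Hasse's theorem it lies in the stated range.

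Conversely, an elliptic curve with a marked rational point of order three has a model $Y^2+a_1XY+a_3Y=X^3$ with that point at the origin, unique up to $(a_1,a_3)\mapsto(ba_1,b^3a_3)$. It is ordinary, that is, it has an even number of points, if and only if $a_1\ne0$. So the elements $c\in\F_q\setminus\{0,1\}$ correspond bijectively to the isomorphism classes of pairs $(E,P)$, with $E$ ordinary and $P\in E(\F_q)$ of order three. The automorphism group of $E$ is $\{\pm1\}$. Thus a curve with $6\mid N$ gives four values of $c$ if all its $3$-torsion is rational, and one value otherwise.

This proves the assertion for $\ell^-(g)$, and for $\ell^+(g)$ when $n$ is even. If $n$ is odd, the map $N\mapsto2q+2-N$ preserves both $\Delta$ and divisibility by $6$, which gives the remaining case.
\end{proof}

For instance, let $q=32$, the least $q$ for which there is an arc that is not a twisted cubic. Then $N$ equals $24$, $30$, $36$, $42$ on $5$, $10$, $10$, $5$ orbits of each of the two rows.

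Let $C_h$ be the $[q+1,q-3,5]_q$ code having the points of $\cA$ as the columns of a parity check matrix. Every code with these parameters is equivalent to some $C_h$. The last result shows that the extended coset leader weight enumerator of the Reed--Solomon code $C_1$, studied in \cite{BPS}, is shared by all of them.

\begin{cor}\label{codes}
For every $k\ge1$, the distribution of the weights of the coset leaders of $C_h\otimes\F_{q^k}$ does not depend on $h$.
\end{cor}
\begin{proof}
For a non-zero syndrome $v\in\F_{q^k}^4$, let $\Lambda$ be the least subspace of $\PG(3,q)$ whose extension contains $v$. The number of syndromes with a given $\Lambda$ depends only on $q$, $k$ and $\dim\Lambda$. The weight of the coset is the least number of points of $\cA$ whose span contains $\Lambda$. It is $1$ for the points of $\cA$. It is $2$ for the lines in the orbit of $\ell^+(w)$, which are the real chords, and for their points not in $\cA$. It is $3$ for the other subspaces contained in a plane of $\cO_3^\perp$, and $4$ in all remaining cases. By Corollary~\ref{indep}, the number of subspaces of each dimension and of each kind does not depend on $h$.
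\end{proof}

\end{document}
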